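\documentclass{elsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\p}{\varphi}
\newcommand{\s}{\psi}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{frontmatter}

\title{Natural pseudo-distance and the exact range of optimality of the interleaving distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the interleaving distance is the best lower bound for the natural pseudo-distance that can be read off the persistent homology of $\br^n$-valued functions. Extending a theorem of d'Amico, Frosini and Landi, Lesnick proved that it is the best one in positive degree over a prime field, and conjectured the same for every degree and every field. We show that the conjecture fails in all the remaining cases, by an unbounded factor. For $n\ge2$ we also solve the problem for continuous functions on compact polyhedra. If the Betti numbers are at most $r$, the factor lost is at most $12r+1$. For $n\ge 2$ this linear order is attained in degree zero, and in every degree with real or complex coefficients. The same constructions disprove Bjerkevik's conjecture on the stability of upset decompositions, and show that approximating the interleaving distance within any constant factor is NP-hard.
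\end{abstract}

\end{frontmatter}

\section{Introduction}

In Size Theory a shape is described by a {\em size pair} $(\M,\p)$, consisting of a topological space and a function $\p:\M\to\br^n$. Two size pairs with homeomorphic spaces are compared by the {\em natural pseudo-distance}
$$\inf_h\sup_{P\in\M}\|\p(P)-\s(h(P))\|_\infty ,$$
the infimum being over all homeomorphisms $h:\M\to\N$. This number is hard to compute. It is therefore estimated from below by a distance between algebraic invariants of the lower level sets. A distance giving such an estimate is called {\em stable}, and one would like to know the largest stable distance.

The first answer is due to d'Amico, Frosini and Landi \cite{DFL}. They considered continuous real functions on compact, connected and locally connected Hausdorff spaces, and proved that the matching distance is the largest stable distance between reduced size functions. Their result concerns one parameter and homological degree zero.

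Later results are stated in terms of the {\em interleaving distance} $d_I$, which extends the matching distance to any number of parameters. Lesnick \cite{Lesnick} proved that $d_I$ is the largest stable pseudo-distance, or is {\em universal}, in two situations. In the first one, $n=1$ and the homology groups are finite dimensional. In the second one, $n$ and the size pairs are arbitrary, the degree $i$ is positive, and the field $k$ of coefficients is prime. He conjectured that $d_I$ is universal for every $i\ge0$ and every field (\cite[Sections 5 and 7]{Lesnick}; see also \cite[Section 2.12]{thesis}). The case of non-prime fields is listed as open in \cite{BjL}, \cite{BL} and, in 2026, in \cite{BBS}.

The aim of this paper is to settle the conjecture for all $n$, $i$ and $k$.

To this end we describe the largest stable pseudo-distance $D$ in algebraic terms. Our main result (Th.~\ref{main}) says that, for every $n\ge1$, the equality $D=d_I$ holds if and only if $i\ge1$ and $k$ is prime. In all other cases there is not even a constant $C$ with $D\le C\,d_I$.

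For $n=1$ the counterexamples necessarily have infinite dimensional homology, and they do not conflict with \cite{DFL}. For $n\ge2$ the failure already occurs for continuous functions on compact polyhedra. In this class $d_I$ is optimal precisely when $i\ge1$ and every finite set of polynomial equations over the prime field that is solvable in $k$ is solvable in the prime field (Th.~\ref{compact}). In particular, it is not optimal in degree zero, nor with real or complex coefficients. In positive degree the correct replacement for tame modules is the interleaving distance over the prime field (Prop.~\ref{tame}).

We then measure the loss. If the homology groups have dimension at most $r$, then $D\le(12r+1)d_I$. For $n\ge2$ the linear order cannot be improved when $i=0$, or when $k$ contains a proper algebraic extension of its prime field (Th.~\ref{order}).

Two further questions are answered along the way. The bottleneck distance between sums of upset modules is not bounded by a multiple of $d_I$ (Cor.~\ref{upset}), contrary to a conjecture of Bjerkevik \cite{Bj}. Moreover, the NP-hardness of approximating $d_I$, proved in \cite{BBK} for factors below $3$, holds for every constant factor (Cor.~\ref{hard}).

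Section~2 collects the definitions and the known results that we use. Section~3 describes $D$, and Section~4 bounds it from above. Section~5 reduces the construction of size pairs to that of families of filtrations. The counterexamples are built in Section~6 for degree zero, and in Section~7 for non-prime fields. In Section~8 we deduce the main theorems and compare them with earlier work. Section~9 says what remains open.

\section{Persistence modules and their models}

In this section we fix the setting, which is that of \cite{Lesnick}. We also single out the part of persistent homology that comes before the choice of coefficients.

Throughout, $n\ge1$ and $i\ge0$ are integers and $k$ is a field with prime field $k_0$. The set $\br^n$ has the product order. A real number $t$, when used as a point of $\br^n$, stands for $(t,\dots,t)$. No regularity is assumed of a size pair. We call it {\em compact} if its space is a compact polyhedron and its function is continuous.

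\begin{defn}{\rm (Interleaving)}
Let $X,Y$ be functors from $\br^n$ to a category, and let $\ep\ge0$. An {\em $\ep$-interleaving} consists of natural maps $X_a\to Y_{a+\ep}$ and $Y_a\to X_{a+\ep}$ whose two composites are the structure maps of $X$ and $Y$. The infimum of all such $\ep$ is denoted by $d_I(X,Y)$.
\end{defn}

A {\em module} is a functor from $\br^n$ to $k$-vector spaces. The module of $(\M,\p)$ is $a\mapsto H_i(\{\p\le a\};k)$, where $H_i$ is singular homology. A functor with values in vector spaces is {\em pointwise finite dimensional (p.f.d.)} if all its values have finite dimension.

\begin{defn}{\rm (Model)}
Let $\C$ be the category of sets if $i=0$, and that of $k_0$-vector spaces if $i\ge1$. A {\em model} is a functor $X:\br^n\to\C$. The model of $(\M,\p)$ is $a\mapsto\pi_0\{\p\le a\}$ if $i=0$, and $a\mapsto H_i(\{\p\le a\};k_0)$ if $i\ge1$.
\end{defn}

The {\em linearization} $kA$ of an object $A$ of $\C$ is the $k$-vector space with basis $A$ if $i=0$, and $k\otimes_{k_0}A$ if $i\ge1$. Linearization preserves images and colimits, and reflects isomorphisms. A size pair with model $X$ has module $kX$.

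\begin{prop}{\rm (Lifting of interleavings)}\label{lift}
Two models are $\ep$-interleaved if and only if they are isomorphic to the models of two size pairs $(\M,\p)$ and $(\M,\s)$ with $\sup\|\p-\s\|_\infty\le\ep$.
\end{prop}

\begin{pf}
Given the functions, the inclusions between lower level sets induce the interleaving. For $i\ge1$ the converse is \cite[Prop.~5.8]{Lesnick}, applied to $k_0$.

Let $i=0$. Preorder $\br^n\times\{0,1\}$ by setting $(a,j)\le(b,j')$ when $a+\ep|j-j'|\le b$. As in \cite{BSN}, an $\ep$-interleaving of $X$ and $Y$ is a functor $Z$ on this preorder that restricts to $X$ for $j=0$ and to $Y$ for $j=1$. Let $\M$ be the graph with vertices $(a,j,z)$, $z\in Z_{(a,j)}$, and with an edge from each vertex to each of its images under the maps of $Z$. Put $\p(a,j,z)=a+j\ep$ and $\s(a,j,z)=a+(1-j)\ep$, and extend linearly to the edges.

Both functions are non-decreasing along edges. Hence the components of $\{\p\le b\}$ are those of the subgraph spanned by the vertices with $(a,j)\le(b,0)$. Each such vertex is joined to its image in $X_b$, and adjacent vertices have the same image. So $\p$ has model $X$. In the same way, $\s$ has model $Y$.
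\qed\end{pf}

We shall use the following theorem of Botnan and Crawley-Boevey \cite{BCB}. Its uniqueness statement is due to Azumaya \cite{Az}.

\begin{thm}{\rm (Decomposition Theorem)}\label{dec}
A p.f.d.\ functor from a poset to vector spaces is a direct sum of indecomposable functors with local endomorphism rings. The summands are unique up to order and isomorphism.
\end{thm}

For a model or a module $X$ and $L\ge0$, the {\em smoothing} $X^L$ is defined by $X^L_a={\rm im}(X_{a-L}\to X_{a+L})$. It is $L$-interleaved with $X$. Smoothing preserves $\ep$-interleavings and commutes with linearization. A module $M$ is called {\em q-tame} if $M^L$ is p.f.d.\ for every $L>0$.

\begin{rem}\label{approx}{\em
Let $i\ge1$ and $\eta>0$. The model of a compact size pair is $\eta$-interleaved with a finitely presented one. Indeed, triangulate so that $\p$ varies by at most $\eta$ on each simplex, and replace $\{\p\le a\}$ by the subcomplex spanned by the vertices that it contains. In particular, the module is q-tame.}
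\end{rem}

\section{The best lower bound for the natural pseudo-distance}

In this section we describe the largest stable pseudo-distance. It differs from $d_I$ in that interleavings are allowed only between models, whereas isomorphisms are allowed between their linearizations.

Pseudo-distances take values in $[0,\infty]$ and are defined on the isomorphism classes of modules of size pairs. One of them is {\em stable} if its value on the modules of two size pairs with homeomorphic spaces never exceeds their natural pseudo-distance.

\begin{defn}{\rm (Chain)}
A {\em chain} from $X$ to $Y$ is a finite sequence of models $X=Z_0,\dots,Z_l=Y$ in which each step is either an $\ep_j$-interleaving of $Z_{j-1}$ and $Z_j$, or an isomorphism $kZ_{j-1}\cong kZ_j$. Its {\em length} is the sum of the $\ep_j$. We denote by $D(kX,kY)$ the infimum of the lengths of all chains from $X$ to $Y$.
\end{defn}

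\begin{prop}\label{largest}
$D$ is the largest stable pseudo-distance, and $d_I\le D$. If $i\ge1$ and $k=k_0$, then $D=d_I$.
\end{prop}

\begin{pf}
By construction $D$ is a pseudo-distance that depends only on the modules. It is stable by Prop.~\ref{lift}. If $\delta$ is stable, the same proposition gives $\delta(kZ_{j-1},kZ_j)\le\ep_j$ at each interleaving step, so $\delta\le D$. Composing the linearized steps of a chain gives $d_I\le D$. If $i\ge1$ and $k=k_0$, every interleaving of modules is a chain.
\qed\end{pf}

The last assertion is Lesnick's theorem. His conjecture says that $D=d_I$ in all cases.

In positive degree, isomorphism steps between p.f.d.\ models bring nothing new. This is a version of the classical Noether--Deuring theorem.

\begin{lem}{\rm (Descent of isomorphisms)}\label{descent}
Let $X,Y$ be p.f.d.\ functors from a poset to $k_0$-vector spaces. If $kX\cong kY$, then $X\cong Y$.
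\end{lem}

\begin{pf}
By Th.~\ref{dec} we have $X\cong Z\oplus X'$ and $Y\cong Z\oplus Y'$, where $X'$ and $Y'$ have no indecomposable summand in common. Multiplicities in a p.f.d.\ functor are finite, so Th.~\ref{dec} over $k$ gives $kX'\cong kY'$. It suffices to show that $X'=0$.

Otherwise, let $A$ be an indecomposable summand of $X'$. There are $f:kA\to kY'$ and $g:kY'\to kA$ with $gf=1$. Choose a basis $(\lambda)$ of $k$ over $k_0$, and a $k_0$-linear map $\tau:k\to k_0$ with $\tau(1)=1$. Define morphisms $f_\lambda:A\to Y'$ and $g_\lambda:Y'\to A$ by
$$f(1\otimes v)=\sum_\lambda\lambda\otimes f_\lambda(v),\qquad g_\lambda(y)=(\tau\otimes1)\,g(\lambda\otimes y).$$
For a fixed vector $v\ne0$ we get a finite sum $h=\sum g_\lambda f_\lambda$ with $h(v)=v$. So $1-h$ is not invertible. Since ${\rm End}(A)$ is local, some $g_\lambda f_\lambda$ is invertible. Then $A$ is a summand of $Y'$, a contradiction.
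\qed\end{pf}

\begin{prop}\label{tame}
Let $i\ge1$, and consider only size pairs with q-tame modules. In this class, $d_0(kX,kY):=d_I(X,Y)$ is well defined and is the largest stable pseudo-distance.
\end{prop}

\begin{pf}
If $kX\cong kX'$, Lemma~\ref{descent} gives $X^L\cong(X')^L$ for every $L>0$. Hence $d_I(X,X')=0$, and $d_0$ is well defined. Its stability and maximality are the two implications of Prop.~\ref{lift}.
\qed\end{pf}

\section{An estimate in terms of the interleaving distance}

In this section we prove that $D\le(12r+1)d_I$ for modules of dimension at most $r$. The idea is that two interleaved modules, once smoothed, are isomorphic on a large subset of $\br^n$. We then rebuild both models from this subset by a construction that commutes with linearization. A loss linear in $r$ also appears in Bjerkevik's stability theorem for decompositions \cite{Bj}, where it has a different source.

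\begin{lem}\label{local}
Let $M,N$ be $\ep$-interleaved modules and let $L\ge0$. Let $\Sigma$ be the set of points $a$ at which $M_{a-L}\to M_{a+L}$ and $M_{a-L-2\ep}\to M_{a+L+2\ep}$ have the same finite rank. Then the restrictions of $M^L$ and $N^{L+\ep}$ to the poset $\Sigma$ are isomorphic.
\end{lem}

\begin{pf}
For $a\in\Sigma$, consider the maps
$$M_{a-L-2\ep}\to N_{a-L-\ep}\to M_{a-L}\to M_{a+L}\to N_{a+L+\ep}\to M_{a+L+2\ep}.$$
By the equality of ranks, $N_{a-L-\ep}$ maps onto $M^L_a$, and $M^L_a$ maps injectively into $N_{a+L+\ep}$. So the interleaving map restricts to an isomorphism $M^L_a\to N^{L+\ep}_a$, which is natural in $a$.
\qed\end{pf}

\begin{thm}\label{upper}
Let $M=kX$ and $N=kY$, and assume that $\dim M_a\le r$ for every $a$. Then $D(M,N)\le(12r+1)\,d_I(M,N)$.
\end{thm}

\begin{pf}
Let $M,N$ be $\ep$-interleaved. Put $L=2r\ep$, and take $\Sigma$ as in Lemma~\ref{local}.

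Fix $b\in\br^n$, and decompose the finite sequence $M_{b+2j\ep}$, $|j|\le2r+1$, into intervals. Suppose that $|j|\le r$ and $b+2j\ep\notin\Sigma$. Then one of the intervals contains $[j-r,j+r]$, and either starts at $j-r$ or ends at $j+r$. Such an interval contains $0$. At most $r$ intervals contain $0$, so at most $2r$ of the $2r+1$ values of $j$ are excluded. Taking $b=a+L$, we can choose for every $a$ a point $\sigma(a)\in\Sigma$ with $a\le\sigma(a)\le a+2L$.

For a model $Z$, define a model $\widehat Z$ by
$$\widehat Z_a={\rm colim}\,\{Z_\sigma:\ \sigma\in\Sigma,\ \sigma\le a+2L\}.$$
There are canonical maps $\widehat Z_a\to Z_{a+2L}$, and maps $Z_a\to Z_{\sigma(a)}\to\widehat Z_{a+2L}$. The latter are natural, because for $a\le b$ both $\sigma(a)$ and $\sigma(b)$ lie below $\sigma(b+2L)\le b+4L$. The composite $Z_a\to Z_{a+4L}$ is the structure map. So is the composite $\widehat Z_a\to\widehat Z_{a+4L}$, because every $\sigma\le a+2L$ lies below $\sigma(a+2L)$. Thus $Z$ and $\widehat Z$ are $2L$-interleaved.

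Since linearization preserves colimits, $k\widehat Z$ depends only on the restriction of $kZ$ to $\Sigma$. By Lemma~\ref{local}, the sequence
$$X,\quad X^L,\quad\widehat{X^L},\quad\widehat{Y^{L+\ep}},\quad Y^{L+\ep},\quad Y$$
is therefore a chain, of length $L+2L+0+2L+(L+\ep)=(12r+1)\ep$.
\qed\end{pf}

\section{Construction of size pairs with given filtrations}

To bound $D$ from below we have to control chains through arbitrary models. In this section we extract from every model a simpler object, on which isomorphism steps have no effect. We also show that this object can be assigned in advance.

\begin{defn}{\rm (System of filtrations)}
A {\em system} $F$, indexed by a non-empty set $J\subseteq\bn$, consists of an object $V$ of $\C$ and subobjects $F^j_t$, for $j\in J$ and $t\in\br$, which increase with $t$ and together generate $V$. If $i=0$ we require that $V$ be finite. If $i\ge1$ we require that each $F^j_t$ be finite dimensional. The system has {\em length} $m$ if $F^j_t$ is empty or zero for $t<0$, and $F^j_t=F^j_{\min\{\lfloor t\rfloor,m\}}$ for $t\ge0$.

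An {\em $\ep$-isomorphism} from $F$ to $F'$ is an isomorphism $T:V\to V'$ with $TF^j_t\subseteq F'^j_{t+\ep}$ and $T^{-1}F'^j_t\subseteq F^j_{t+\ep}$ for all $j$ and $t$. We write $d(F,F')$ for the infimum of all such $\ep$. For the linearized systems $kF$ and $kF'$, the same definition is used with $k$-linear maps $T$.
\end{defn}

\begin{lem}\label{rigid}
If $kF$ and $kF'$ are $0$-isomorphic, then so are $F$ and $F'$.
\end{lem}

\begin{pf}
Let $T$ be the given isomorphism. If $i=0$, a non-zero term of $\det T$ gives a bijection $\sigma:V\to V'$ such that $\sigma(v)$ occurs in $Tv$ for every $v$. It maps $F^j_t$ into $F'^j_t$, and these sets have the same cardinality.

If $i\ge1$, associate with each finite subset of $J\times\br$ the sum of the corresponding spaces $F^j_t$. This is a p.f.d.\ functor on the poset of finite subsets, and its colimit is $V$. Do the same for $F'$, apply Lemma~\ref{descent}, and pass to the colimits.
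\qed\end{pf}

For $n\ge2$, the next lemma places the filtrations at incomparable points of $\br^n$, as in the staircase modules of \cite{BB} and \cite{BBK}. For $n=1$ there are no such points. We use instead copies of the filtrations that appear earlier and earlier, and merge later and later.

\begin{lem}{\rm (Realization Lemma)}\label{real}
Let $F,F'$ be systems of length $m$ with the same index set $J$. There are models $X,X'$ with the following properties.
\begin{enumerate}
\item An $\ep$-isomorphism from $F$ to $F'$ induces an $\ep$-interleaving of $X$ and $X'$. One from $kF$ to $kF'$ induces an $\ep$-interleaving of $kX$ and $kX'$.
\item $D(kX,kX')\ge\min\{m,d(F,F')\}$.
\item If $n\ge2$, then $kX$ and $kX'$ are p.f.d.
\end{enumerate}
Suppose moreover that $n\ge2$, $i\ge1$, $J$ is finite and $V=V'$. Then $X,X'$ can be taken to be the models of two compact size pairs with the same connected space, with $\dim X_a\le\sum_j\dim F^j_m$, and likewise for $X'$.
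\end{lem}

\begin{pf}
Let $Z_\infty$ denote the colimit of a model $Z$. We shall construct $X$ from $F$, with $X_\infty=V$, and $X'$ from $F'$ in the same way. We shall also define subobjects $\Phi^j_t(Z)\subseteq Z_\infty$ for every model or module $Z$, so that:

(a) $\Phi(X)$ is a system, and $\Phi^j_t(X)=F^j_t$ for $t<2m$;

(b) an $\ep$-interleaving of $Z$ and $Z'$ induces an $\ep$-isomorphism of $\Phi(Z)$ and $\Phi(Z')$;

(c) $\Phi(kZ)=k\Phi(Z)$.

These facts imply (2). Indeed, take a chain of length $\ep<m$ from $X$ to $X'$. By (a)--(c), $\Phi(Z)$ is a system for each of its terms $Z$. Using Lemma~\ref{rigid} at the isomorphism steps, we obtain an $\ep$-isomorphism from $\Phi(X)$ to $\Phi(X')$. By (a), it satisfies the inclusions required for $F$ and $F'$ when $t\le m$, and hence for all $t$.

In each construction below, (1) is obtained by applying $T$ and $T^{-1}$ to every piece of the model.

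\underline{Case $n\ge2$}. Put $c_j=(2mj,-2mj,0,\dots,0)$, and let $t_j(a)$ be the smallest coordinate of $a-c_j$. Let $X_a\subseteq V$ be generated by the $F^j_{t_j(a)}$, $j\in J$. Only finitely many $t_j(a)$ are non-negative, which gives (3). Let $\Phi^j_t(Z)$ be the image of $Z_{c_j+t}$ in $Z_\infty$. Then (b) and (c) are clear, and (a) follows from $t_l(c_j+t)=t-2m|l-j|$.

For the compact version, let $B$ be a wedge of $i$-spheres with $H_i(B;k_0)=V$. Fix a point $c$ with $c\ge c_j+2m$ for all $j$. For each $j$, choose a basis of $F^j_m$ that contains a basis of every $F^j_t$. After rescaling, each basis vector is represented by a simplicial map from an $i$-sphere to $B$. Attach to $B$ the mapping cylinders of all these maps, and do the same for $F'$.

On the cylinder of a vector that first appears in $F^j_t$, let $\p$ grow linearly from $c_j+t$ at the free end to $c$ at $B$. Put $\p=c$ elsewhere, and define $\s$ symmetrically from $F'$. The model of $\p$ equals $V$ for $a\ge c$, and $\bigoplus_jF^j_{t_j(a)}$ otherwise. It satisfies (a) with the same $\Phi$.

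\underline{Case $n=1$}. Let $j(1),j(2),\dots$ be a sequence in $J$ that takes every value infinitely often. Put
$$X_a=V\amalg\coprod_{l:\ l^2>a}F^{j(l)}_{a+l^2},$$
where the coproducts are taken in $\C$, and $V$ is omitted for $a<0$. A structure map includes the $l$-th piece in the $l$-th piece if the latter is still present, and in $V$ otherwise.

Given $v\in Z_\infty$, choose a representative in some $Z_a$. We put $v$ in $\Phi^j_t(Z)$ if, for all large $l$ with $j(l)=j$, the image of this representative in $Z_{t+l^2}$ comes from $Z_{t-l^2}$. Two representatives eventually agree, so the choice does not matter. Property (b) follows at once.

For (c), write an element of $kZ_\infty$ as a finite sum $\sum\lambda_sv_s$. If $i=0$, take the $v_s$ distinct and the $\lambda_s$ non-zero. If $i\ge1$, take the $\lambda_s$ independent over $k_0$. The sum then satisfies the condition if and only if every $v_s$ does.

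For (a), fix $t$ and let $l$ be large. At time $t-l^2$, the piece $V$ is absent and the pieces of index less than $l$ are empty or zero. At time $t+l^2$, the pieces of index greater than $l$ have not merged. Hence the image of $X_{t-l^2}$ in $X_{t+l^2}$ meets $V$ exactly in $F^{j(l)}_t$, and $\Phi(X)=F$.
\qed\end{pf}

\section{Counterexamples in degree zero}

In this section $i=0$ and $k$ is any field. We give two constructions. The first one works for every $n$. The second one requires $n\ge2$, and gives compact size pairs of the smallest possible order of size.

The first construction is a linear isomorphism that moves basis vectors very little, although no bijection does. It starts from a factorization of the identity in which few intermediate basis vectors lie on short cycles.

Let $S,W$ be disjoint finite sets, and let $\iota:kS\to kW$ and $\pi:kW\to kS$ be linear maps. They define a directed graph on $S\cup W$, with an arrow $s\to w$ when $w$ occurs in $\iota s$, and an arrow $w\to s$ when $s$ occurs in $\pi w$. Walks follow the arrows, and closed walks have positive length.

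\begin{lem}\label{girth}
For every $g\ge2$ and $\eta>0$ there are $S$, $W=W_0\sqcup W_1$, $\iota$ and $\pi$ such that $\pi\iota=1$, $|W_0|<\eta|S|$, and every closed walk meeting $W_1$ has length at least $g$.
\end{lem}

\begin{pf}
For $g=2$, let $S$ and $W=W_1$ be single points. It is then enough to pass from $g$ to $2g$.

Choose an integer $h\ge2$ with $|W_0|+|W_1|/h<\eta|S|$. Put $\Omega=\{1,\dots,h\}^{W_1}$. For $w\in W_1$, a {\em $w$-line} is a set of $h$ points of $\Omega$ that differ only in the coordinate $w$. Let $\ell_w(y)$ be the $w$-line through $y$.

Put $S^+=S\times\Omega$. Let $W_0^+$ consist of the pairs $(w,y)\in W_0\times\Omega$ and of the pairs $(w,\ell)$, where $w\in W_1$ and $\ell$ is a $w$-line. Let $W_1^+$ consist of the triples $(w,y,y')$, where $w\in W_1$ and $y\ne y'$ lie on the same $w$-line. By the choice of $h$ we have $|W_0^+|<\eta|S^+|$.

Write $\iota s=\sum_wa_{sw}w$, and set
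$$\iota^+(s,y)=\sum_{w\in W_0}a_{sw}(w,y)+\sum_{w\in W_1}a_{sw}\Big((w,\ell_w(y))-\sum_{y'\in\ell_w(y)\setminus\{y\}}(w,y,y')\Big).$$
Identifying $kS^+$ with $kS\otimes k\Omega$, set
$$\pi^+(w,y)=\pi w\otimes y,\quad\pi^+(w,\ell)=\sum_{y'\in\ell}\pi w\otimes y',\quad\pi^+(w,y,y')=\pi w\otimes y'.$$
Then $\pi^+\iota^+(s,y)=\pi\iota s\otimes y=(s,y)$.

Keeping only the first entry of each vertex maps the new graph to the old one. A closed walk through $(w,y,y')$ changes the coordinate $w$ at that vertex, so it must change it a second time. This can happen only at a vertex lying over $w$. The projected walk therefore splits into two closed walks through $w$, and its length is at least $2g$.
\qed\end{pf}

We turn this factorization into an isomorphism by a truncated Eilenberg swindle.

\begin{prop}\label{sets}
For every $m\ge2$ there are systems of finite sets $F,F'$, of length $m$ and with $J$ finite, such that $kF$ and $kF'$ are $2$-isomorphic and $d(F,F')=m$.
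\end{prop}

\begin{pf}
Apply Lemma~\ref{girth} with $g=2m$ and $\eta=1/m$, and put $e=\iota\pi$. Let
$$V=(S\times\{0\})\cup(W\times\{1,\dots,m\}),\quad V'=(W\times\{1,\dots,m\})\cup(S\times\{m+1\}).$$
Let ${\rm dist}(u,x)\in[0,\infty]$ be the length of a shortest walk from $u$ to $x$. The filtrations on $V$ and $V'$ are the lower level sets of the weights
$$\omega_*(x,l)=\min\{m,l\},\qquad\omega_u(x,l)=\min\{m,{\rm dist}(u,x)\}\quad(u\in S\cup W).$$
Define $T:kS\oplus(kW)^m\to(kW)^m\oplus kS$ by sending $(s,v_1,\dots,v_m)$ to
$$\big(\iota s+(1-e)v_1,\ ev_1+(1-e)v_2,\ \dots,\ ev_{m-1}+(1-e)v_m,\ \pi v_m\big).$$
Its inverse sends $(v_1,\dots,v_m,s)$ to
$$\big(\pi v_1,\ (1-e)v_1+ev_2,\ \dots,\ (1-e)v_{m-1}+ev_m,\ (1-e)v_m+\iota s\big).$$
Both maps change $l$ by at most $1$ and move $x$ along at most two arrows. Hence $T$ is a $2$-isomorphism.

Any bijection $V\to V'$ is an $m$-isomorphism. Suppose that one of them changes every weight by less than $m$, and let it send $(s,0)$ to $(x,l)$. The weight $\omega_*$ gives $l<m$, so $x\in W$. The weights $\omega_s$ and $\omega_x$ give ${\rm dist}(s,x)<m$ and ${\rm dist}(x,s)<m$. So $x$ lies on a closed walk of length less than $2m$, and $x\in W_0$. It follows that $|S|\le m|W_0|<|S|$, a contradiction.
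\qed\end{pf}

The second construction encodes a group in a graph. A unit of the group algebra gives a short linear interleaving. Along a short chain, however, only units from a small subalgebra can act. The element $\nu$ below is the one used to define the bicyclic units of a group ring.

\begin{prop}\label{graph}
Let $n\ge2$ and $m\ge3$. There are two continuous functions on a finite connected graph whose modules $M,N$ have dimension at most $12m$ at every point, and satisfy $d_I(M,N)\le1$ and $D(M,N)\ge m/6$.
\end{prop}

\begin{pf}
\underline{The group}. Let $G=S_3\times\langle x\rangle$, where $x$ has order $m$. An element $g\in x^jS_3$ has {\em level} $j\in\bz/m\bz$, and $|g|$ denotes the distance from $j$ to $m\bz$. Let $s,u\in S_3$ be distinct transpositions, and put
$$\nu=(1-s)u(1+s)=u+us-su-sus,\qquad\theta=1+x\nu .$$
Since $\nu^2=0$, we have $\theta^{-1}=1-x\nu$. For $A\subseteq G$, let $\chi_A:kG\to k$ be the sum of the coefficients on $A$. Put $A=\{u,su,x\}$ and $A'=\{us,sus,x\}$.

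We claim that $\chi_{A'}(\theta g)=\chi_A(g)$ for all $g\in G$. At level $0$, this holds because the coefficient of $x$ in $\theta g$ is $1$ for $g=u,su$, is $-1$ for $g=us,sus$, and is $0$ otherwise. At level $1$, both sides are $1$ if $g=x$ and $0$ otherwise. At level $-1$, both sides vanish, because $\{us,sus\}$ is invariant under left multiplication by $s$. At the other levels they vanish trivially.

Also, $\chi_G(\theta g)=1$. Hence $\theta K=K'$, where
$$K=\ker\chi_A\cap\ker\chi_G,\qquad K'=\ker\chi_{A'}\cap\ker\chi_G .$$

\underline{The graph}. We use the seven {\em base points}
$$q_j=(10mj,-10mj,0,\dots,0)\quad(1\le j\le5),\qquad p=-100m,\qquad p'=q_1-100m.$$
For each $g\in G$ take two {\em lower} vertices $g$ and $g'$, with values $p-5m+|g|$ and $p'-5m$. Let $(g_1,\dots,g_4)=(1,s,u,x)$. For $j\le4$ and $g\in G$, add a vertex with value $q_j-5m$, joined to $g$ and $(gg_j)'$. The graph obtained so far is connected, and $\p$ and $\s$ both take these values on it.

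Add two vertices, one joined to all of $A$ and the other to all of $G\setminus A$. Add a second pair in the same way for $A'$. Let $\p$ equal $q_5-5m$ on the first pair and $100m$ on the second, and let $\s$ do the opposite. Extend both functions linearly to the edges, and let $X,Y$ be their models.

Identify the span of the lower vertices with $kG\oplus kG$. Put $K_j=\{(v,-vg_j):v\in kG\}$ for $j\le4$, and $K_5=K\oplus0$. Then $M_a$ is the span of the lower vertices with value at most $a$, modulo those $K_j$ for which $q_j-5m\le a$. The same holds for $N_a$, with $K'$ in place of $K$. This gives the bound on the dimension.

Left multiplication by $\theta^{\pm1}$ preserves $K_1,\dots,K_4$ and changes $|g|$ by at most $1$. Since $\theta K=K'$, it defines a $1$-interleaving.

\underline{The terms of a short chain}. Put $\rho=m/6$, and suppose that there is a chain from $X$ to $Y$ of length less than $\rho$. The linearization of each term is $\rho$-interleaved with $M$. Smoothing all terms by $\rho$, we get a chain of the same length from $X^\rho$ to $Y^\rho$. Let $Z$ be a term of this new chain.

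For each base point $b$, the module $M$ is constant on the segment $\{b+t:|t|\le4m\}$. By Lemma~\ref{local} with $L=0$, the modules $kZ$ and $M$ are isomorphic on the union of the segments $\{b+t:|t|\le2\rho\}$. Thus the maps of $Z$ along these segments are bijections. So are the maps $Z_p\to Z_{q_j}\leftarrow Z_{p'}$ for $j\le4$.

Let $\alpha_j:Z_p\to Z_{p'}$ be the resulting bijection. Under $kZ_p\cong M_p=kG$, the permutation $\alpha_1^{-1}\alpha_j$ becomes right multiplication by $g_j$. So $Z_p$ is a right $G$-set whose linearization is the regular representation. Its number of orbits is the dimension of the fixed subspace, namely $1$. Since $|Z_p|=|G|$, we can identify $Z_p$ with $G$, uniquely up to left translation. Define
$$\omega_Z(v)=\inf\{t\le0:\ v\in{\rm im}(Z_{p+t}\to Z_p)\},\qquad K_Z=\ker(kZ_p\to kZ_{q_5}).$$
For $Z=X^\rho$, these are $\omega_0(g)=|g|-5m+\rho$ and $K$. For $Z=Y^\rho$, the kernel is $K'$.

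\underline{An invariant}. We show by induction that each term admits an identification $Z_p=G$ with two properties. First, $|\omega_Z-\omega_0|$ is at most the length travelled so far. Second, $K_Z=\xi K$ for a unit $\xi$ of $kG$ that lies in $kS_3$.

An $\ep$-interleaving of $Z$ and $Z'$, with $\ep<\rho$, gives maps $Z_b\to Z'_{b+\ep}\cong Z'_b$ at the base points. These are bijections that commute with the maps between base points. They preserve the action and the kernel, and change the weights by at most $\ep$. So both properties pass to $Z'$.

An isomorphism $kZ\cong kZ'$ gives an equivariant isomorphism $kZ_p\to kZ'_p$. This is left multiplication by a unit $\zeta$. We identify $Z'_p$ with $G$ so that $1$ occurs in $\zeta$. For every $t$, the span of $\{\omega_Z<t\}$ is mapped onto that of $\{\omega_{Z'}<t\}$. Hence the two weights take the same values with the same multiplicities, and $\omega_{Z'}(gh)\le\omega_Z(h)$ whenever $g$ occurs in $\zeta$. Summing over $h\in G$, we see that these inequalities are equalities.

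Taking $g=1$ gives $\omega_{Z'}=\omega_Z$. For any $g$ occurring in $\zeta$ we then get $\omega_Z(g^j)=\omega_Z(1)$, and so $|g^j|<2\rho=m/3$, for all $j$. Every non-zero subgroup of $\bz/m\bz$ has an element at distance at least $m/3$ from $0$. Therefore $g\in S_3$. Thus $\zeta\in kS_3$, and $K_{Z'}=\zeta K_Z$ completes the induction.

\underline{The contradiction}. At the last term we return to the original identification by a left translation. This gives $K'=x^j\xi K$ for some $j$ and some unit $\xi$ lying in $kS_3$. The non-zero functional $v\mapsto\chi_{A'}(x^j\xi v)$ vanishes on $K$, so it equals $\lambda\chi_A+\mu\chi_G$. It also vanishes outside the levels $-j$ and $1-j$. Since $m\ge3$, this forces $\mu=0$, $\lambda\ne0$ and $j\equiv0$. Evaluating at level $1$, we find $\xi=\lambda$. Hence $\chi_{A'}=\chi_A$, which is false.
\qed\end{pf}

\section{Counterexamples over non-prime fields}

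In this section $i\ge1$. We construct systems whose isomorphisms are the units of an algebra. The algebra will have a suitable unit of low degree over $k$, but none over $k_0$.

A single subspace is regarded as the filtration that equals it for all $t\ge0$. Such subspaces are matched exactly by every $\ep$-isomorphism.

We use the classical encoding of linear maps by their graphs. Let $E$ be a finite dimensional $k_0$-algebra, with a finite set of generators that includes $1$. The {\em frame} of $E$ consists of the subspaces $E\oplus0$, $0\oplus E$ and $\{(v,vb):v\in E\}$ of $E\oplus E$, for each generator $b$. An automorphism preserves these subspaces if and only if it acts on both summands by the same map, and this map commutes with right multiplication. In other words, it is left multiplication by a unit $\theta$ of $E$. The same is true over $k$. Further subspaces and filtrations of $E$ are placed in $E\oplus0$.

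The first example comes from a line bundle on the projective line with a closed point removed. The bundle becomes trivial over $k$, as the M\"obius band does after complexification.

\begin{prop}\label{algebraic}
Let $\alpha\in k$ be algebraic of degree $e\ge2$ over $k_0$. For every $m\ge1$ there are systems $F,F'$ of length $m$ on the same space, each made of five filtrations of dimension $em+1$, such that $kF$ and $kF'$ are $1$-isomorphic and $d(F,F')\ge m/2$.
\end{prop}

\begin{pf}
Let $P$ be the minimal polynomial of $\alpha$, and put $E=k_0[x]/(x^{em+1})$. Then $P$ is a unit of $E$. Take the frame of $E$ for the generators $1,x$. Add to it, respectively, the filtrations
$$F_t=\{u/P^t:\deg u\le et\},\qquad F'_t=\{u/P^t:\deg u\le et+1\}\qquad(t=0,\dots,m).$$
Both end at $E$. Multiplication by $x-\alpha$ maps $kF_t$ into $kF'_t$. Its inverse is multiplication by $P_1/P$, where $P_1=P/(x-\alpha)$ has degree $e-1$. This maps $kF'_t$ into $kF_{t+1}$.

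Suppose that a unit $\theta\in E$ gives an $\ep$-isomorphism with $\ep<m/2$, and put $t=\lfloor\ep\rfloor$. Since $1\in F_0$ and $1,x\in F'_0$, we have
$$\theta=u/P^t,\qquad\theta^{-1}=v/P^t,\qquad x\theta^{-1}=v_1/P^t,$$
with $\deg u\le et+1$ and $\deg v,\deg v_1\le et$. The identities $xv=v_1$ and $uv=P^{2t}$ involve degrees at most $2et+1\le em$, so they hold in $k_0[x]$. The first one gives $\deg v\le et-1$. The second one then gives $\deg u=et+1$. But $u$ divides a power of the irreducible polynomial $P$, so its degree is a multiple of $e$. This is a contradiction.
\qed\end{pf}

For a general field we need an algebra whose units detect the solutions of given equations. Let $U=k_0^{h+1}$, with basis $e_0,\dots,e_h$ and coordinates $z_0,\dots,z_h$. Let $Q_1,\dots,Q_l$ be quadratic forms on $U$, not all zero. A non-zero vector on which they all vanish will be called a {\em zero}. Choose bilinear forms $b_j$ with $b_j(z,z)=Q_j(z)$, and put
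$$\beta(u,v)=\big(u\wedge v,\ b_1(u,v),\dots,b_l(u,v)\big)\in\Lambda^2U\oplus k_0^l.$$
For $u,v\ne0$, we have $\beta(u,v)=0$ exactly when $u$ and $v$ are multiples of the same zero.

Let $\T$ be the tensor algebra of $\Lambda^2U\oplus k_0^l$. It is graded and has no zero divisors. Define an algebra $R=k_0\oplus(U\otimes\T\otimes U)$ by
$$(u\otimes a\otimes v)(u'\otimes a'\otimes v')=u\otimes a\,\beta(v,u')\,a'\otimes v'.$$
It is graded by $\deg(u\otimes a\otimes v)=\deg a+1$, and its part of degree one is $U\otimes U$. If $z$ is a zero, then $z\otimes\tau\otimes z$ has square $0$ for every $\tau\in\T$.

The next lemma says that these elements account for all the units. Its proof is a division argument in the style of Cohn's weak algorithm \cite{Cohn}.

\begin{lem}\label{units}
A unit $\theta$ of $R$ with constant term $1$ and degree $p$ is a product of at most $p$ factors $1+z\otimes\tau\otimes z$, with $z$ a zero and $\tau\in\T$. In particular, its part of degree one is a linear combination of at most $p$ tensors $z\otimes z$, with $z$ a zero.
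\end{lem}

\begin{pf}
We use induction on $p$. The case $p=0$ is trivial, so let $p\ge1$.

The formula for the product also defines a left action of $R$ on $U\otimes\T$ and a right action on $\T\otimes U$. We grade these spaces by the degree in $\T$. The pairing $\langle a\otimes v,u\otimes a'\rangle=a\beta(v,u)a'$ satisfies $\langle y\theta,c\rangle=\langle y,\theta c\rangle$.

Choose $w\in U$ with $\beta(w,w)\ne0$, and put $c=\theta(w\otimes1)$ and $y=(1\otimes w)\theta^{-1}$. The map $\beta(\cdot,w)$ is injective, so $\deg c=\deg\theta=p$. Since $\langle y,c\rangle=\beta(w,w)$ has degree one, the leading terms of $y$ and $c$ pair to $0$.

Expand these leading terms in a basis of monomials of $\T$. Then $\beta(v,u)=0$ for each coefficient $v$ of the first and each coefficient $u$ of the second. Hence all these coefficients are multiples of a single zero $z$. Choose a complement $U'$ of $k_0z$ in $U$, and write
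$$y=\rho\otimes z+y',\qquad c=z\otimes\sigma+c',\qquad y'\in\T\otimes U',\quad c'\in U'\otimes\T .$$
Then $\deg y'<\deg\rho$ and $\deg c'<\deg\sigma=p$. Moreover $y',c'\ne0$, because the constant terms of $y$ and $c$ are $1\otimes w$ and $w\otimes1$, and $w\notin k_0z$.

Put $\alpha=\langle1\otimes z,c'\rangle$ and $\gamma=\langle y',z\otimes1\rangle$. The maps $\beta(z,\cdot)$ and $\beta(\cdot,z)$ are injective on $U'$. Hence $\deg\alpha=\deg c'+1$ and $\deg\gamma=\deg y'+1\le\deg\rho$. Now
$$\rho\alpha+\gamma\sigma=\beta(w,w)-\langle y',c'\rangle .$$
The right-hand side has degree at most $\deg y'+\deg c'+1<\deg(\rho\alpha)$. Denoting leading terms by bars, we get $\bar\rho\bar\alpha=-\bar\gamma\bar\sigma$.

Apply to the first $\deg\gamma$ tensor factors a linear functional that takes the value $-1$ on $\bar\gamma$. Since $\deg\gamma\le\deg\rho$, the result is $\tau\bar\alpha=\bar\sigma$ for a homogeneous $\tau\in\T$. Therefore
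$$(1-z\otimes\tau\otimes z)\,c=z\otimes(\sigma-\tau\alpha)+c'$$
has degree less than $p$. So the unit $(1-z\otimes\tau\otimes z)\theta$ has degree less than $p$, and the induction hypothesis applies to it.
\qed\end{pf}

Fix $m\ge1$, and let $E$ be the quotient of $R$ by the sum of its homogeneous parts of degree greater than $m$. We equip $E\oplus E$ with the frame of $E$ and with the filtration of $E$ by degree. Two facts follow.

(A) If $z$ is a zero over $k$, then $1+z\otimes z$ gives a $1$-isomorphism of the linearized system with itself. Indeed, its inverse is $1-z\otimes z$.

(B) If $\theta\in E$ gives an $\ep$-isomorphism with $\ep<m/2$, then its part of degree one is a combination of fewer than $m/2$ tensors $z\otimes z$, with $z$ a zero over $k_0$. Indeed, $\theta$ and $\theta^{-1}$ have degree less than $m/2$. So they are already inverse to each other in $R$, and Lemma~\ref{units} applies after rescaling.

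For $v\in E$, let $\eta(v)$ be the constant term, and let $\pi_j(v)$ be the coefficient of $e_0\otimes e_j$ in the part of degree one. Then $\pi_j(vv')=\pi_j(v)\eta(v')+\eta(v)\pi_j(v')$.

\begin{prop}\label{equations}
For every finite set of polynomial equations over $k_0$ and every $m\ge1$, there are systems $F,F'$ of length $m$ on the same space, with $J$ finite, having the following properties. If the equations have a solution in $k$, then $kF$ and $kF'$ are $1$-isomorphic. If they have no solution in $k_0$, then $d(F,F')\ge m/2$.
\end{prop}

\begin{pf}
By adding variables we may assume that the equations have degree at most two, and are not all trivial. Homogenize them to quadratic forms with a new variable $z_0$. To the system just described add the hyperplane $\{\pi_0=0\}$ of $E$ to obtain $F$, and the hyperplane $\{\pi_0=\eta\}$ to obtain $F'$.

A solution in $k$ is a zero $z$ with $z_0=1$. The unit $1+z\otimes z$ maps the first hyperplane onto the second, so (A) gives the first claim.

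Suppose that $\theta\in E$ gives an $\ep$-isomorphism with $\ep<m/2$. Since $\pi_0(1)=0$, we have $\pi_0(\theta)=\eta(\theta)\ne0$. By (B), there is a zero over $k_0$ with $z_0\ne0$. This is a solution in $k_0$.
\qed\end{pf}

No finite set of equations distinguishes $\bq(t)$ from $\bq$. To cover such fields, we impose at once all the conditions $t\ne q$, for $q\in k_0$.

\begin{prop}\label{nonprime}
Let $k\ne k_0$. For every $m\ge1$ there are systems $F,F'$ of length $m$ such that $kF$ and $kF'$ are $1$-isomorphic and $m/2\le d(F,F')\le m$.
\end{prop}

\begin{pf}
For each $q$ in the countable field $k_0$, let $E_q$ be the algebra $E$ associated with the forms
$$z_0z_{j+1}-z_1z_j\quad(1\le j<m),\qquad(z_1-qz_0)z_{m+1}-z_0^2.$$
Their zeros with $z_0=1$ are the vectors $z^q(u)=(1,u,\dots,u^m,1/(u-q))$, where $u\ne q$. Let $A=k_0\oplus k_0^{m+1}$ be the algebra in which the second summand is an ideal of square zero. Denote its coordinates by $\eta,\pi_0,\dots,\pi_m$. The functionals with the same names define an algebra homomorphism $\Pi_q:E_q\to A$.

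Put $V=A\oplus\bigoplus_q(E_q\oplus E_q)$. Both systems contain the subspace $A$ and, for each $q$, the frame of $E_q$, its filtration by degree, and the graph of $\Pi_q$. In addition, $F$ contains the hyperplane $\{\pi_0=0\}$ of $A$, and $F'$ contains the hyperplane $\{\pi_0=\eta\}$.

An automorphism that matches all the subspaces acts on $E_q\oplus E_q$ by a unit $\theta_q$. The graphs force $\Pi_q(\theta_q)$ to be the image $a$ of $1\in A$, for every $q$. The hyperplanes force $\pi_0(a)=\eta(a)\ne0$. Conversely, any such units $\theta_q$, together with multiplication by $a$ on $A$, match all the subspaces. The same holds over $k$.

The choice $\theta_q=1+e_0\otimes e_0$ gives an $m$-isomorphism. For $t\in k\setminus k_0$, the choice $\theta_q=1+z^q(t)\otimes z^q(t)$ gives a $1$-isomorphism over $k$, by (A).

Suppose that there is an $\ep$-isomorphism over $k_0$ with $\ep<m/2$. Consider the non-zero vector $(\pi_0(a),\dots,\pi_m(a))$. By (B), for every $q$ it is a combination of fewer than $m/2$ vectors $(1,u,\dots,u^m)$, with distinct $u\in k_0\setminus\{q\}$. Here we use that zeros with $z_0=0$ contribute nothing.

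Choose a value $u$ that occurs with non-zero coefficient for $q=0$, and compare with the expression for $q=u$. We get a non-trivial relation among fewer than $m$ distinct Vandermonde vectors of length $m+1$. This is impossible.
\qed\end{pf}

\section{Comparison with earlier results}

In this section we deduce the main theorems. By Prop.~\ref{largest}, $D$ is a lower bound for the natural pseudo-distance, and no stable pseudo-distance gives a better one. The optimality theorems of \cite{DFL} and \cite{Lesnick} thus extend exactly as far as the equality $D=d_I$ does.

The first result shows that neither hypothesis in Lesnick's theorem can be removed, even at the price of a constant.

\begin{thm}{\rm (Range of optimality)}\label{main}
Let $n\ge1$ and $i\ge0$, and let $k$ be a field. The interleaving distance is the largest stable pseudo-distance if and only if $i\ge1$ and $k$ is prime. In every other case, for each $C>0$ there are size pairs $(\M,\p)$ and $(\M,\s)$ whose modules satisfy
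$$d_I(M,N)\le1,\qquad C\le D(M,N)<\infty .$$
If $n\ge2$, these modules can be chosen p.f.d.
\end{thm}

\begin{pf}
The case where $i\ge1$ and $k$ is prime is Lesnick's theorem (Prop.~\ref{largest}). Otherwise, take $m\ge2C$, with $m\ge2$. Apply Lemma~\ref{real} to Prop.~\ref{sets} if $i=0$, and to Prop.~\ref{nonprime} if $i\ge1$. The two models are interleaved, so by Prop.~\ref{lift} they come from two functions on the same space, and $D$ is finite. If $i\ge1$, we have $d_I\le1$ and $D\ge m/2$. If $i=0$, we have $d_I\le2$ and $D\ge m$, and we divide both functions by $2$.
\qed\end{pf}

The next result concerns compact spaces and continuous functions, as does \cite{DFL}. Recall that $k_0$ is {\em existentially closed} in $k$ if every finite set of polynomial equations over $k_0$ that has a solution in $k$ has one in $k_0$. This holds for $k=\bq(t)$, by specializing $t$. It fails for $\br$ and $\mathbb C$. It also fails for every non-prime field of characteristic $p$, as the equation $(z^p-z)y=1$ shows.

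\begin{thm}{\rm (Compact size pairs)}\label{compact}
Let $n\ge2$. If $i\ge1$ and $k_0$ is existentially closed in $k$, then $D=d_I$ on the modules of compact size pairs. In every other case, for each $C>0$ there are two continuous functions on a compact connected polyhedron whose modules satisfy $d_I(M,N)\le1$ and $D(M,N)\ge C$.
\end{thm}

\begin{pf}
The second claim follows from Prop.~\ref{graph} if $i=0$, and from Prop.~\ref{equations} and Lemma~\ref{real} if $i\ge1$.

For the first claim, let $X,Y$ be finitely presented models. The spaces of morphisms between their shifts are finite dimensional and commute with extension of scalars. So the existence of an $\ep$-interleaving of $kX$ and $kY$ is the solvability in $k$ of finitely many quadratic equations over $k_0$. A solution in $k_0$ is an interleaving of $X$ and $Y$. Hence $d_I(X,Y)=d_I(kX,kY)$. By Rem.~\ref{approx}, this equality extends to the models of compact size pairs. Finally, $d_I(kX,kY)\le D(kX,kY)\le d_I(X,Y)$.
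\qed\end{pf}

\begin{thm}{\rm (Order of the loss)}\label{order}
Let $C(r)$ be the least constant such that $D\le C(r)\,d_I$ for all modules of size pairs that have dimension at most $r$ at every point. Then $C(r)\le12r+1$. If $n\ge2$ and $m\ge3$, then moreover:
\begin{enumerate}
\item $C(12m)\ge m/6$ when $i=0$, for every field;
\item $C(5em+5)\ge m/2$ when $i\ge1$ and $k$ contains an element of degree $e\ge2$ over $k_0$.
\end{enumerate}
In both cases $C(r)$ has exact order $r$, and the lower bound is given by compact size pairs.
\end{thm}

\begin{pf}
The upper bound is Th.~\ref{upper}. Claim (1) is Prop.~\ref{graph}. Claim (2) follows from Prop.~\ref{algebraic} and Lemma~\ref{real}.
\qed\end{pf}

We end with two consequences for other problems. The first one concerns matchings. An {\em upset module} equals $k$ on a non-empty upward closed subset of $\br^n$, with identity maps, and vanishes elsewhere. For finite sums of upset modules, the bottleneck distance $d_B$ is the infimum of the $\ep$ for which the summands can be matched in $\ep$-interleaved pairs. No summand can be left unmatched, since none is interleaved with $0$. Bjerkevik conjectured that $d_B\le C\,d_I$ on this class, for a constant $C$ (\cite{Bj}; see also \cite{ANSZ}).

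\begin{cor}\label{upset}
Over every field and for every $m\ge2$, there are finite sums $M,N$ of upset modules on $\br^2$ with $d_I(M,N)\le2$ and $d_B(M,N)\ge m$.
\end{cor}

\begin{pf}
Apply the first construction of Lemma~\ref{real} to Prop.~\ref{sets}. The module $kX$ is the sum of the upset modules supported on $\{a:v\in X_a\}$, for $v\in V$, and similarly for $kX'$. If two upset modules are $\ep$-interleaved, each support translated by $\ep$ lies in the other. A matching in $\ep$-interleaved pairs is therefore an $\ep$-interleaving of $X$ and $X'$. Hence $d_B\ge D\ge m$.
\qed\end{pf}

The second consequence concerns computation. Bjerkevik, Botnan and Kerber \cite{BBK} proved that $d_I$ is NP-hard to approximate within any factor smaller than $3$.

\begin{cor}\label{hard}
Fix a prime $p$ and a constant $C\ge1$. Given finite presentations of two modules on $\br^2$ over $\mathbb F_p$, it is NP-hard to distinguish $d_I\le1$ from $d_I>C$.
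\end{cor}

\begin{pf}
Solvability of quadratic equations over $\mathbb F_p$ is NP-hard, since such equations can describe Boolean circuits. Fix $m>2C$, and apply Prop.~\ref{equations} with $k=k_0=\mathbb F_p$ and $i=1$. For fixed $m$, the algebra $E$ and the two systems are computed in polynomial time.

The same is true of presentations for the compact version of Lemma~\ref{real}. The generators are the chosen basis vectors, placed at the points $c_j+t$, together with a basis of $V$ placed at $c$. The relations, also placed at $c$, express the former in terms of the latter. Here $D=d_I$. So $d_I\le1$ if the equations are solvable, and $d_I\ge m/2>C$ otherwise.
\qed\end{pf}

\section{Conclusions}

We have determined, for every number of parameters, degree and field, whether the interleaving distance gives the best lower bound for the natural pseudo-distance. For arbitrary size pairs it does so only in the cases found by Lesnick. With two or more parameters, the optimality that d'Amico, Frosini and Landi proved in degree zero is lost already on finite graphs. The factor lost there is of the order of the largest number of components of a lower level set.

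Two questions are not answered here. First, let $n\ge2$ and $i\ge1$, and suppose that $k\ne k_0$ has no algebraic element outside $k_0$. Then Th.~\ref{order} gives only an upper bound for $C(r)$, and we do not know its true order. Second, Prop.~\ref{tame} describes the best bound in positive degree by a single interleaving. In degree zero we have only its description by chains, and a more explicit one would be useful.

\end{document}
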